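\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bft}{\mathbf{t}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Moments of Short Hybrid Exponential Sums]
{The Moments of Short Hybrid Exponential Sums on Curves over Finite Fields:
a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a plane curve over $\Fp$, and let $S_n$ be the sum of
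$\chi(g)\psi(f)$ over the points of $X$ in a thin rectangle
$(n,n+H]\times\CJ$. A theorem of Mak and Zaharescu asserts that the
projections of $S_n$ on a line have asymptotically Gaussian moments. We show
that the theorem is false under its printed hypotheses, and give a short proof
of a corrected version, with the same main term and a smaller error term. The
corrected version covers every case in which the original argument is valid.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian law in number theory usually means that the quantity under study is
a sum of many nearly independent pieces. The theorem of Erd\H{o}s and Kac
\cite{ErKa40} on the number of prime factors of an integer is the classical
instance. Character sums give another. Davenport and Erd\H{o}s \cite{DaEr52}
proved that if $\chi$ is the Legendre symbol modulo $p$ and $n$ is a random
residue, then
\[
\frac{1}{\sqrt H}\sum_{n<x\leq n+H}\chi(x)
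\]
tends in distribution to a standard Gaussian, provided that $H\to\infty$ and
$\log H=o(\log p)$.

In \cite{MaZa11}, Mak and Zaharescu passed from the line to a plane curve $X$,
and considered the hybrid sums
\begin{equation}\label{def:Sn}
S_n=\sum_{\substack{(x,y)\in X(\Fp)\\ n<x\leq n+H,\ y\in\CJ}}
\chi(g(x,y))\psi(f(x,y)).
\end{equation}
Their main theorem \cite[Theorem 2.1]{MaZa11} is an asymptotic formula for the
moments of the projections of $S_n$. Lamzouri \cite{Lam13} then obtained a
two-dimensional Gaussian law for sums of a non-real character, by comparing
them with sums of independent random variables. This comparison was taken up
by Mak \cite{Mak14} for curves, and by Perret-Gentil \cite{PG17} for trace
functions.

In this paper we give a short proof of the moment formula of Mak and Zaharescu.
It cannot be proved exactly as printed, since Examples \ref{ex:cubic} and
\ref{ex:graph} satisfy its hypotheses and violate its conclusion. We prove it
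whenever the geometric assertions on which the original argument relies are
true. We also prove it under explicit conditions on $f$ for all hyperelliptic
curves, for a wide class of other curves, and for all the curves considered in
\cite{MaZa11} when $\CJ$ is the full interval.

The proofs in \cite{MaZa11,Mak14} split a moment into the sums
$\sum_nS_n^{j_1}\overline{S_n}^{j_2}$, treat $j_1=j_2$ and $j_1\neq j_2$
separately, and count exceptional tuples of shifts. For the diagonal terms,
\cite{MaZa11} quotes an equidistribution theorem, and \cite{Mak14} studies a
fibration by means of Zariski's connectedness theorem. We need none of these
steps. The geometry reduces to the observation that the smallest shift has a
singularity which the other shifts do not have. One estimate then treats all
terms of the moment alike, and the main term is a coefficient of one power
series. As in the earlier proofs, the only deep input is Weil's bound.

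Several ingredients are borrowed. The shifted curves come from \cite{MaZa11}.
The random model is that of \cite{Lam13}, with an atom added at $0$. Branch
points were used to show that shifted covers of the line are linearly disjoint
by Granville and Kurlberg \cite[Section 4]{GrKu08} and by Kurlberg
\cite{Kur09}, in their work on value sets of polynomials.

\section{Statements of Main Results}

Throughout, $p$ is an odd prime and $\F=\overline{\F}_p$. The curve $X$ has
equation $P(x,y)=0$, where $P\in\Fp[x,y]$ is absolutely irreducible of degree
$d$ and $\deg_yP\geq1$. Its function field over $\F$ is denoted by $K$. By a
\emph{branch point} of an extension of $\F(x)$ we mean an element $b\in\F$
above which it ramifies, so that $\infty$ is never counted.

Fix a multiplicative character $\chi$ and a nontrivial additive character
$\psi$ of $\Fp$, and take $f,g\in\Fp(x,y)$. We write $d_f$ for the larger of
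the degrees of the numerator and denominator of $f$, which is the degree of
the denominator in homogeneous coordinates, and define $d_g$ likewise. Let
$X^*$ be the set of $\Fp$-points of $X$ where the denominators of $f,g$ and
the numerator of $g$ are nonzero. Only these points are counted in
\eqref{def:Sn}, and we assume that $P$ divides none of the three polynomials.

Let $\CI\subseteq[0,p-1]$ be an interval containing $\abs{\CI}$ integers. Let
$\CJ=[\alpha p,\beta p)$ with $0\leq\alpha<\beta\leq1$, and put
$\delta=\beta-\alpha$. As in \cite{MaZa11}, we assume that for each $x\in\Fp$
there is at most one $y\in\CJ$ with $(x,y)\in X(\Fp)$. The range of $x$ in
\eqref{def:Sn} is read modulo $p$. For an angle $\theta$, set
\[
u_n=\frac{\re(e^{-i\theta}S_n)}{\sqrt{\delta H}},\qquad
M_k=\sum_{n\in\CI}u_n^k .
\]

The terms of $u_n^k$ are indexed as follows. Choose $k$ integers from $[1,H]$,
with repetitions allowed, and attach a sign $\pm1$ to each. Let
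$h_1<\dots<h_r$ be the distinct integers chosen, and let $m_i$ be the sum of
the signs attached to $h_i$. We call $(h_1,\dots,h_r)$ together with
$\bfm=(m_1,\dots,m_r)$ a \emph{pattern}. To a pattern belong the shifted curve
\[
Y:\quad P(x+h_1,y_1)=\dots=P(x+h_r,y_r)=0
\]
in $\mathbb{A}^{r+1}$ and, for $\bft=(t_0,\dots,t_r)\in\Fp^{r+1}$, the functions
\[
G=\prod_{i=1}^r g(x+h_i,y_i)^{m_i},\qquad
F_{\bft}=t_0x+\sum_{i=1}^r\bigl(m_if(x+h_i,y_i)+t_iy_i\bigr).
\]
Components of $Y$ are always taken over $\F$.

\begin{theorem}\label{mainthm}
Let $k$ and $H\leq\sqrt p$ be positive integers. Regard $f$ as an element of
$K$, and suppose that at least one of the following holds.
\begin{enumerate}
\item $f\notin\F[x]+\F y$ and $\deg_yP\geq2$. Moreover, either no field lies
strictly between $\F(x)$ and $K$ (as is the case when $\deg_yP$ is prime), or
no two branch points of $K$ differ by one of $1,\dots,H-1$.
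\item $f\notin\F[x]$ and $\CJ=[0,p)$.
\item For every pattern, $F_{\bft}$ is nonconstant on each component of $Y$
unless $\bfm=0$ and $\bft=0$, and $Y$ is absolutely irreducible if $\bfm=0$.
\end{enumerate}
Put
\[
\Delta=kd^k(d^k+d_f+d_g),\qquad
R=(H/\delta)^{k/2}\Delta\sqrt p\,\log^{k+1}(3p).
\]
Then, with absolute implied constants,
\begin{align}
M_k&=O(R)&&\text{for odd $k$},\label{Mkodd}\\
M_k&=\frac1{2^k}\binom{k}{k/2}(k/2)!\,\abs{\CI}\,\rho+O(R)
&&\text{for even $k$}.\label{Mkeven}
\end{align}
Here $\rho=\rho(k,H,\delta)$ satisfies $1-k^2/H\leq\rho\leq e^{k^2/(\delta H)}$,
and $\rho\leq1$ when $\delta\geq\frac12$. In particular,
$\rho=1+O_\delta(k^2/H)$ if $k^2\leq H$ or $\delta\geq\frac12$.
\end{theorem}

The Gaussian law follows in the usual way.

\begin{cor}\label{corGD}
Let $p\to\infty$ with $\delta$ fixed, and suppose that for each $k$ one of the
conditions of Theorem \ref{mainthm} holds for all large $p$. If
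\[
H\to\infty,\qquad \log(H+d+d_f+d_g)=o(\log p),\qquad
\liminf_{p\to\infty}\frac{\log\abs{\CI}}{\log p}>\frac12,
\]
then for every real $\lambda$,
\[
\frac{\#\{n\in\CI:u_n\leq\lambda\}}{\abs{\CI}}\longrightarrow
\frac1{\sqrt\pi}\int_{-\infty}^\lambda e^{-t^2}\,dt .
\]
\end{cor}

The rest of this section compares Theorem \ref{mainthm} with
\cite[Theorem 2.1]{MaZa11}. It is not needed for the proofs.

\begin{remark}
The estimates in \cite{MaZa11} are stated for $H,k=O(\log p)$, with
$1+O(k^2/H)$ in place of $\rho$, and with the error term
\[
R'=H^{k/2}(d^{2k}+2d^kd_g^k+2d^kd_f^k)\sqrt p\,\log^{2k}p,
\]
multiplied by $2^{k/2}$ for even $k$. Since $k\leq2^{k-1}$ and
$\log(3p)\leq2\log p$, we have $R\leq4\delta^{-1/2}R'$ as soon as
$\log p\geq4\delta^{-1/2}$. We also allow $\chi$ to be trivial.

Two details of that statement need care. First, $d_f$ cannot be the degree of
the affine denominator alone: on $xy=1$ the polynomial $f=y^{p-1}$ equals $1$
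at every $\Fp$-point. Second, when $\delta<\frac12$ the factor $1+O(k^2/H)$ is
not uniform in all $k$ and $H$; see Remark \ref{rmk:range}.
\end{remark}

\begin{remark}
Condition (3) consists of the two assertions on which the argument of
\cite[Section 4]{MaZa11} rests. For $\bfm\neq0$ it is what is used there to
apply Weil's bound. For $\bfm=0$ it is what the equidistribution theorem
\cite[Theorem 2.1]{MaZa12} requires of $Y$.

The printed hypotheses are weaker. For a polynomial $f$ of degree less than
$p$, they ask that $f$ be not of the form $w^p-w+\text{(linear terms)}$ on
$X$, and that either the part of $f$ involving $y$ be nonlinear on $X$, or the
remaining part have degree at least $3$.\footnote{In \cite{MaZa11}, equality on
$X$ is expressed by a summand $QP^b$ with $b\neq0$. We read this as $b\geq1$,
as the examples there do. If negative $b$ were allowed, the choice $w=1/P$
would exclude every $f$.} These do not imply (3). The lemma invoked for that
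purpose, \cite[Lemma 3.4]{MaZa11}, fails for $f=x^3$. It also treats the $y_i$
as free variables, whereas it is applied on $Y$.
\end{remark}

In the two examples below $g=1$, $\chi$ is arbitrary, and $\psi(x)=e(x/p)$,
where $e(t)=e^{2\pi it}$. We fix $H$ and let $p\to\infty$. According to
\cite[Theorem 2.1]{MaZa11}, the limits of $M_2/\abs{\CI}$ and $M_4/\abs{\CI}$
should be $\frac12+O(1/H)$ and $\frac34+O(1/H)$.

\begin{example}\label{ex:cubic}
Take the curve $xy=1$, with $f=x^3$, $\CJ=[0,p)$ and $\CI=[1,p^{3/4}]$. The
printed hypotheses hold, because $f$ minus any linear terms has a pole of
order $3$, while the poles of $w^p-w$ have order divisible by $p$. For
$n\in\CI$,
\[
S_n=\sum_{h=1}^He\Bigl(\frac{n^3+3n^2h}{p}\Bigr)+o(1).
\]
The pairs $(n^3/p,3n^2/p)$ become equidistributed modulo $1$, by Weil's bound
for incomplete sums. Hence
\[
\frac{M_4}{\abs{\CI}}\longrightarrow
\frac{6}{16H^2}\,\#\{1\leq h_1,\dots,h_4\leq H:h_1+h_2=h_3+h_4\}
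=\frac H4+\frac1{8H}.
\]
This is why (1) and (2) exclude polynomials in $x$.
\end{example}

\begin{example}\label{ex:graph}
Take the curve $x(x+1)y=1$, with $f=xy$, $\CJ=[0,p/4)$ and $\CI=[0,p-1]$. On
$X$ we have $y=\frac1x-\frac1{x+1}$ and $f=\frac1{x+1}$. So $f$ minus any
linear terms has a simple pole, and the printed hypotheses hold.

Let $pv_h$ be the inverse of $n+h$ modulo $p$, ignoring the $O(H)$ values of
$n$ for which one of these is undefined. By Weil's bound,
$(v_1,\dots,v_{H+1})$ becomes equidistributed modulo $1$. Put
$w_h=v_h-v_{h+1}\bmod1$. The $h$-th term of $S_n$ is
$a_h=1_{[0,1/4)}(w_h)\,e(v_{h+1})$. In the limit each $a_ha_l$ has mean $0$,
as one sees by translating all the $v_h$ together. For $h<l$,
\[
a_h\overline{a_l}=1_{[0,1/4)}(w_h)\,1_{[0,1/4)}(w_l)\,e(w_{h+1}+\dots+w_l).
\]
This has mean $0$ if $l>h+1$. If $l=h+1$, its mean has real part
$\frac14\int_0^{1/4}\cos2\pi w\,dw=\frac1{8\pi}$. Therefore
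\[
\frac{M_2}{\abs{\CI}}\longrightarrow
\frac2H\Bigl(\frac H4+\frac{2(H-1)}{8\pi}\Bigr)=\frac12+\frac{H-1}{2\pi H}.
\]
Here $f\notin\F[x]+\F y$, so (1) needs some condition on the curve.
\end{example}

We do not claim that the conditions of Theorem \ref{mainthm} are necessary.
Like those of \cite[Theorem 2.1]{MaZa11}, they take no account of cancellation
coming from $\chi(g)$.

\section{Some preliminaries}

In this section we fix a pattern and assume that $\Delta<\sqrt p$. In
particular $d<p$ and $\abs{m_i}\leq k<p$. As $X$ contains no vertical line,
every component of $Y$ is a curve on which $x$ is nonconstant. Let $Y^*$ be
the set of $\Fp$-points of $Y$ with $(x+h_i,y_i)\in X^*$ for all $i$.

We use Weil's bounds in the following form; see \cite{Per69}, \cite{CaMo00} or
\cite[Sommes trig., \S3]{Del77}. Let $C$ be a smooth, projective, absolutely
irreducible curve of genus $\gamma$ over $\Fp$. Then
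$\abs{\#C(\Fp)-p-1}\leq2\gamma\sqrt p$. Let $F,G\in\Fp(C)$, where $G\neq0$ has
$s$ distinct zeros and poles over $\F$, and $F$ is not of the form $w^p-w$
with $w\in\F(C)$. Then
\begin{equation}\label{weil}
\sum_Q\chi(G(Q))\psi(F(Q))\ll(\gamma+s+\deg F)\sqrt p
\end{equation}
with an absolute constant. Here $\deg F$ is the degree of the polar divisor,
and $Q$ runs over the points of $C(\Fp)$ where $F\neq\infty$ and
$G\neq0,\infty$. The condition on $F$ holds whenever $0<\deg F<p$.

\begin{lemma}\label{lem:weil}
If $F_{\bft}$ is nonconstant on each component of $Y$, then
\[
\sum_{Y^*}\chi(G)\psi(F_{\bft})\ll\Delta\sqrt p .
\]
If $Y$ is absolutely irreducible, then $\#Y^*=p+O(\Delta\sqrt p)$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem $Y$ has degree $D\leq d^k$, and the definition of $Y^*$
discards $O(kD(d_f+d_g))$ points. A general projection to the plane shows that
$Y$ has $O(D^2)$ branches at singular points and at infinity. A nonsingular
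$\Fp$-point lies on only one component, which is therefore defined over $\Fp$.
So, at a cost of $O(\Delta)$, we may sum over the smooth projective models of
the components defined over $\Fp$. On a component of degree $D'$ we have
\[
\gamma\leq D'^2,\qquad s\leq2kd_gD',\qquad
\deg F_{\bft}\leq(kd_f+1)D'\leq\Delta<p.
\]
Now apply Weil's bounds and use $\sum D'\leq D$.
\end{proof}

Next we record three simple facts.

(a) Call a point $b$ of a set $B\subset\F$ \emph{exposed} if none of
$b+1,\dots,b+H-1$ is in $B$. If $0<\#B\leq\sqrt p$, then $B$ has an exposed
point. Otherwise we could take $\#B$ successive steps inside $B$, each of
length between $1$ and $H-1$. Their total length is less than $p$, so we would
visit $\#B+1$ different points.

(b) A field $L$ with $\F(x)\subsetneq L\subseteq K$ has at least one and at
most $d^2$ branch points. Indeed, its degree $\nu$ over $\F(x)$ is at most
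$d<p$, so it is separable and tame, and its genus $\gamma$ is at most
$(d-1)(d-2)/2$. By the Riemann--Hurwitz formula its ramification indices
satisfy $\sum(e_Q-1)=2\gamma-2+2\nu$. This number lies between $2(\nu-1)$ and
$d^2$, and the places above $\infty$ contribute at most $\nu-1$.

(c) For $A\subset\F$, let $\Omega_A$ be the compositum, in an algebraic
closure of $\F(x)$, of all finite separable extensions with no branch point in
$A$. Then $\Omega_A$ is Galois over $\F(x)$ and has no branch point in $A$,
since being unramified is preserved by composita and conjugation.

Fix a component of $Y$. Its function field is the compositum of the fields
$K_i=\F(x,y_i)$. The map $\phi\mapsto\phi_i=\phi(x+h_i,y_i)$ is an isomorphism
from $K$ to $K_i$, and it moves poles and branch points from $b$ to $b-h_i$.
The following observation drives the proof:
\begin{equation}\label{key}
\text{if $b$ is exposed in $B$, then $b-h_1$ lies in $B-h_i$ only for $i=1$.}
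\end{equation}

\begin{lemma}\label{lem:shift}
\textup{(i)} Let $\phi=f-cy$ with $c\in\F$. If $\phi\notin\F[x]$, then no
nontrivial $\F$-linear combination of $\phi_1,\dots,\phi_r$ lies in $\F[x]$.

\textup{(ii)} Condition \textup{(1)} of Theorem \ref{mainthm} implies
condition \textup{(3)}.
\end{lemma}

\begin{proof}
(i) After dropping the shifts with coefficient zero, we may assume that
$\phi_1$ occurs in the combination. Let $B$ be the set of finite poles of
$\phi$ if $\phi\in\F(x)$, and the set of branch points of $\F(x,\phi)$
otherwise. By B\'ezout's theorem or by (b), $0<\#B\leq d(d+d_f)\leq\Delta$. So
$B$ has an exposed point $b$. By \eqref{key}, in the first case $\phi_1$ is
the only $\phi_i$ with a pole at $b-h_1$. In the second case it is the only
one outside $\Omega_{\{b-h_1\}}$. In neither case can the combination be a
polynomial.

(ii) Let $B$ be the set of branch points of $K$, and let $A$ consist of the
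points $b-h_1$ with $b$ exposed in $B$. By (a) and (b), $A$ is not empty. By
\eqref{key}, $\Omega_A$ contains $K_2,\dots,K_r$ but not $K_1$. It follows that
\[
K_1\cap\Omega_A=\F(x).
\]
This is immediate if there are no intermediate fields. Under the other
alternative in (1) every point of $B$ is exposed, so $K_1\cap\Omega_A$ has no
branch point and (b) applies. As $\Omega_A$ is Galois, $K_1$ is linearly
disjoint from it, and hence from $K_2\cdots K_r$. By induction,
$K_1,\dots,K_r$ are linearly disjoint over $\F(x)$. Our component thus has
degree $(\deg_yP)^r$ over the $x$-line, so it is all of $Y$.

Suppose that $F_{\bft}$ is constant. Then each $m_if_i+t_iy_i$ lies both in
$K_i$ and in the compositum of the other fields, so $m_if+t_iy\in\F(x)$. The
pairs $(m,t)\in\F^2$ with $mf+ty\in\F(x)$ form a subspace which does not
contain $(0,1)$. Hence there is one $c\in\F$ with $t_i=-cm_i$ for
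$1\leq i\leq r$, and
\[
F_{\bft}=t_0x+\sum_{i=1}^rm_i(f-cy)_i .
\]
Part (i) gives $\bfm=0$, and then $\bft=0$.
\end{proof}

\begin{remark}
The same observation applies when $\deg_yP=1$. Then $y,f\in\F(x)$ and $Y$ is
irreducible. Suppose that $y$ has a finite pole, and that $f$ has a finite pole
of higher order than all those of $y$. If $F_{\bft}$ is constant, an exposed
point among the finite poles of $f$ of highest order gives $\bfm=0$, and one
among the finite poles of $y$ then gives $\bft=0$. So (3) holds.
\end{remark}

\section{Computation of the moments $M_k$}

For $x\in\Fp$, put $a(x)=\chi(g(x,y))\psi(f(x,y))$ if there is a $y\in\CJ$
with $(x,y)\in X^*$, and $a(x)=0$ if there is none. Thus
$S_n=\sum_{h=1}^Ha(n+h)$. We compare these terms with independent random
variables $Z_1,\dots,Z_H$, each of which is $0$ with probability $1-\delta$
and is otherwise uniform on the unit circle.

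For $m\in\mathbb{Z}$, write $z^{[m]}=z^m$ if $\abs z=1$, and $0^{[m]}=0$. Then
$z^j\bar z^{\,l}=z^{[j-l]}$ whenever $j,l\geq0$ are not both zero.

\begin{lemma}\label{lem:corr}
Under the hypotheses of Theorem \ref{mainthm}, every pattern satisfies
\[
\sum_{n\in\CI}\prod_{i=1}^ra(n+h_i)^{[m_i]}
=\abs{\CI}\,\E\prod_{i=1}^rZ_{h_i}^{[m_i]}
+O\bigl(\Delta\sqrt p\,\log^{k+1}(3p)\bigr).
\]
\end{lemma}

\begin{proof}
The expectation is $\delta^r$ if $\bfm=0$, and $0$ otherwise. The lemma is
trivial if $\Delta\geq\sqrt p$, so assume that $\Delta<\sqrt p$.

Expand the indicator function of $\CI$ as $\sum_{t\in\Fp}c_{\CI}(t)\psi(tx)$.
Then $c_{\CI}(0)=\abs{\CI}/p$, and summing geometric series gives
\[
\sum_t\abs{c_{\CI}(t)}\leq1+\sum_{0<\abs\tau<p/2}\frac1{2\abs\tau}\leq\log(3p).
\]
The same holds for $\CJ$. Since each $x$ has at most one $y\in\CJ$ above it,
the left side in the lemma is the sum of $\chi(G)\psi(F_{\mathbf 0})$ over the
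points of $Y^*$ in $\CI\times\CJ^r$. This equals
\begin{equation}\label{completed}
\sum_{\bft\in\Fp^{r+1}}c_{\CI}(t_0)c_{\CJ}(t_1)\cdots c_{\CJ}(t_r)
\sum_{Y^*}\chi(G)\psi(F_{\bft}).
\end{equation}

Assume (3), which includes (1) by Lemma \ref{lem:shift}(ii). By Lemma
\ref{lem:weil}, the inner sum is $p+O(\Delta\sqrt p)$ if $\bfm=0$ and
$\bft=0$, and is $O(\Delta\sqrt p)$ otherwise. As
\[
p\,c_{\CI}(0)c_{\CJ}(0)^r=\abs{\CI}(\abs{\CJ}/p)^r=\abs{\CI}\delta^r+O(k),
\]
the lemma follows.

Under (2), only the terms with $t_1=\dots=t_r=0$ occur in \eqref{completed},
and their inner sums obey the same estimates. Indeed, if $(\bfm,t_0)\neq0$,
then $F_{\bft}$ is nonconstant on each component by Lemma \ref{lem:shift}(i)
with $c=0$. If $(\bfm,t_0)=0$, the inner sum counts the $x$ for which every
$x+h_i$ is the abscissa of a point of $X^*$. These points have distinct
abscissas. By Lemma \ref{lem:weil} with $k=1$, their abscissas miss only
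$O(d(d+d_f+d_g)\sqrt p)$ residues. So the count is $p+O(\Delta\sqrt p)$.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}

Expand the $k$-th power of
\[
u_n=\frac1{2\sqrt{\delta H}}\sum_{h=1}^H
\bigl(e^{-i\theta}a(n+h)+e^{i\theta}\overline{a(n+h)}\bigr),
\]
and apply Lemma \ref{lem:corr} to each of the $(2H)^k$ terms. Since
$e^{-i\theta}Z_h$ has the same distribution as $Z_h$, we obtain
\begin{equation}\label{model}
M_k=\frac{\abs{\CI}}{(\delta H)^{k/2}}\,
\E\Bigl(\sum_{h=1}^H\re Z_h\Bigr)^k+O(R).
\end{equation}
The odd moments of $\re Z_h$ vanish, and
$\E(\re Z_h)^{2l}=\delta\,4^{-l}\binom{2l}{l}$ for $l\geq1$. By independence,
\[
\E\exp\Bigl(t\sum_{h=1}^H\re Z_h\Bigr)=W(t^2/4)^H,\qquad
W(z)=1+\delta\sum_{l\geq1}\frac{z^l}{(l!)^2}.
\]
This function of $t$ is even, which proves \eqref{Mkodd}. For $k=2j$, the
coefficient of $t^k$ gives \eqref{Mkeven} with
\[
\rho=\frac{j!}{(\delta H)^j}\,[z^j]\,W(z)^H ,
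\]
where $[z^j]$ denotes the coefficient of $z^j$.

Coefficient by coefficient, $W(z)$ lies between $1+\delta z$ and
$(1-z)^{-\delta}$, because $[z^l](1-z)^{-\delta}\geq\delta/l$ for $l\geq1$.
Taking $H$-th powers, we find
\[
1-\frac{j^2}{H}\leq\prod_{i=0}^{j-1}\Bigl(1-\frac iH\Bigr)\leq\rho\leq
\prod_{i=0}^{j-1}\Bigl(1+\frac i{\delta H}\Bigr)\leq e^{j^2/(\delta H)}.
\]
If $\delta\geq\frac12$, then $1/l!\leq\delta^{l-1}$ for $l\geq1$. So we may
use $e^{\delta z}$ in place of $(1-z)^{-\delta}$, and this gives $\rho\leq1$.
The theorem is proved. \qed

\begin{remark}\label{rmk:range}
Suppose that $\rho\leq1+Ck^2/H$ for all even $k$ and all $H$. For fixed $z>0$,
summing over $j$ gives $W(z)^H\ll He^{\delta Hz}$, and so
$W(z)\leq e^{\delta z}$. The terms in $z^2$ then force $\delta\geq\frac12$.
Thus for $\delta<\frac12$ some restriction on $k$ is needed before $\rho$ can
be replaced by $1+O_\delta(k^2/H)$.
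\end{remark}

\section{Proof of Corollary \ref{corGD}}

Fix $k$. The growth conditions give $R=p^{1/2+o(1)}=o(\abs{\CI})$, and
$\rho\to1$. By Theorem \ref{mainthm}, $M_k/\abs{\CI}$ tends to $0$ for odd $k$
and to $k!/(2^k(k/2)!)$ for even $k$. These are the moments of the density
$\pi^{-1/2}e^{-t^2}$. A Gaussian distribution is determined by its moments, so
convergence of all moments implies convergence in distribution
\cite[Theorem 30.2]{Bil95}. \qed

\end{document}
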